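\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title[A one-page proof of the {\L}aba--Trainor bound]{A one-page proof of the {\L}aba--Trainor bound\\ for hyperplanes modulo a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\L}aba and Trainor proved that the point--hyperplane incidence matrix of $(\Z/p^k\Z)^n$ has $\F_p$-rank at most $2n\binom{\lfloor p^k/2\rfloor+(n-1)(p-1)+n}{n}$. We give a self-contained one-page proof. We read the columns of the matrix as monomials, pass to a Newton basis, and count the basis elements that do not vanish. The same method determines the rank asymptotically as $k\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $k,n\ge1$, and put $q=p^k$ and $R=\Z/q\Z$. A \emph{hyperplane} is a set $\{x\in R^n:\langle b,x\rangle=c\}$, where $c\in R$ and $b\in R^n$ has at least one unit coordinate. Let $\rho$ be the dimension over $\F_p$ of the span of the indicator functions of all hyperplanes. Equivalently, $\rho$ is the $\F_p$-rank of the incidence matrix whose rows are indexed by hyperplanes and whose columns are indexed by points. In the notation of \cite{LT}, $\rho=\dim\mathcal H^n=\operatorname{rank}\mathcal A^*_{p^k,n}$.

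\begin{theorem}[{\L}aba and Trainor {\cite[Theorems 1.3 and 1.4]{LT}}]\label{thm:LT}
For every prime $p$ and all $k,n\ge1$,
\begin{align}
\rho&\le\binom{q-1+n}{n},\label{eq:easy}\\
\rho&\le 2n\binom{\lfloor q/2\rfloor+(n-1)(p-1)+n}{n}.\label{eq:main}
\end{align}
\end{theorem}

\subsection*{Previous work}
The main result of \cite{LT} is \eqref{eq:main}, and the proof given there is the only one we know. It develops a calculus of degrees for the functions $\binom xm\bmod p$ (Sections 3--5). It then shows, by analysing products of base-$p$ digits, that $\binom{xy}{m}\bmod p$ has total degree at most $m+2(p-1)$ (Section 6). Finally it factors the incidence matrix and splits the middle factor into a part with few nonzero rows and a part with few nonzero columns (Section 7).

Dvir \cite{Dv}, adapting an argument of Dhar and Dvir \cite{DD}, recently showed that $\rho$ is at most the size of any Kakeya set in $R^n$, that is, any set containing a line in every direction. Using Dhar's construction of small Kakeya sets \cite{Dh}, he deduced that
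\begin{equation}\label{eq:dvir}
\rho\le(1-1/p)^{-n}\,\frac{q^n}{k^{n-1}}\qquad\text{when }k=1+p+\dots+p^s,
\end{equation}
and remarked that the construction can be adapted to other $k$. This improves \eqref{eq:main} for large $k$, but does not imply it in general. For example, when $(p,k,n)=(3,4,5)$, the bound \eqref{eq:dvir} exceeds $10^8$ and the bound \eqref{eq:main} is below $3\cdot10^7$. In the other direction, rank estimates of Arsovski \cite{Ar} and Dhar \cite{Dh}, read through Step~1 below, give a lower bound of order $q^n/k^n$ for fixed $n$.

\subsection*{What is new}
Section~\ref{sec:proof} is a complete proof of Theorem~\ref{thm:LT} for all $p,k,n$. It uses only linear algebra, the identity $(t-1)^p=t^p-1$ in characteristic $p$, and elementary counting. It needs no generalized polynomials, Lucas's theorem, degree-lowering lemma, matrix splitting or Kakeya sets.

The proof in fact gives a stronger bound, which is sharp up to a factor of $n$. For $j\ge0$ put
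\begin{equation}\label{eq:w}
w(j)=j+\sum_{s\ge1}(p^s-p^{s-1})\lfloor j/p^s\rfloor,
\end{equation}
and let $D$ be the number of solutions in nonnegative integers of
\begin{equation}\label{eq:D}
r+w(j_1)+\dots+w(j_{n-1})<q.
\end{equation}
The next result, which we believe is new, is proved in Section~\ref{sec:sharp}. That section is not needed for Theorem~\ref{thm:LT}.

\begin{theorem}\label{thm:sharp}
We have $D\le\rho\le nD$. For fixed $p$ and $n$, as $k\to\infty$,
\[
\rho=(1+o(1))\,\frac{p^n-1}{n!\,(p-1)^n}\cdot\frac{q^n}{k^{n-1}}.
\]
\end{theorem}

\subsection*{Sources of the ideas}
The matrix $(t^{\langle b,x\rangle})$ over $\F_p[t]/(t^q-1)$ comes from the first version of Arsovski's paper \cite{Ar}. There, and in \cite{Dh}, a triangular factorization of the Vandermonde matrix, equivalent to using the Newton basis, bounds its rank from \emph{below}. Counting polynomial functions with a Newton basis is classical; see Bhargava \cite{Bh} for the general theory. The reduction to $b_n=1$ is as in \cite{LT}. Our observation is that after this reduction the column space is a module over the whole ring $\F_p[t]/(t^q-1)$. The Newton basis then bounds the rank from \emph{above}, with no loss.

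\section{Proof of Theorem \ref{thm:LT}}\label{sec:proof}

Let $A=\F_p[t]/(t^q-1)$ and $u=t-1$. The powers $t^c$ with $c\in R$ form an $\F_p$-basis of $A$. We have $t^{p^s}-1=u^{p^s}$ for all $s\ge0$, and in particular $u^q=0$.

\subsection*{Step 1: the columns are monomials}
For $B\subseteq R^n$, consider the matrix over $\F_p$ with rows $(b,c)\in B\times R$ and columns $x\in R^n$, whose entry is $1$ if $\langle b,x\rangle=c$ and $0$ otherwise. Identify a column vector $(v_{b,c})$ with the function $B\to A$ given by $b\mapsto\sum_c v_{b,c}t^c$. Column $x$ becomes
\[
b\longmapsto t^{\langle b,x\rangle}=(t^{b_1})^{x_1}\cdots(t^{b_n})^{x_n}.
\]
So the column space is
\[
V(B)=\bigl\{\,b\mapsto f(t^{b_1},\dots,t^{b_n})\ :\ f\in\F_p[z_1,\dots,z_n]\,\bigr\}.
\]
Since $u$ divides each $t^{b_i}-1$, every monomial of degree at least $q$ in $z_1-1,\dots,z_n-1$ gives the zero function. There are $\binom{q-1+n}{n}$ monomials of smaller degree, which proves \eqref{eq:easy}.

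We turn to \eqref{eq:main}. Every hyperplane has an equation in which some $b_i$ equals $1$. By symmetry,
\[
\rho\le n\dim V(C),\qquad\text{where } C=R^{n-1}\times\{1\}.
\]
On $C$ the variable $z_n$ takes the value $t$. Thus $V(C)$ consists of the polynomials in $A[z_1,\dots,z_{n-1}]$, evaluated at $z_i=t^{b_i}$.

\subsection*{Step 2: change basis}
The polynomial $N_j(z)=\prod_{a=0}^{j-1}(z-t^a)$ is monic of degree $j$. Hence the products
\begin{equation}\label{eq:basis}
u^r\,N_{j_1}(z_1)\cdots N_{j_{n-1}}(z_{n-1})\qquad(r,j_1,\dots,j_{n-1}\ge0)
\end{equation}
span $A[z_1,\dots,z_{n-1}]$ over $\F_p$.

For every integer $y$, the value $N_j(t^y)$ is divisible by $u^{w(j)}$. Indeed, the factor $t^y-t^a$ is divisible by $t^{p^s}-1=u^{p^s}$ whenever $a\equiv y\pmod{p^s}$, and this holds for at least $\lfloor j/p^s\rfloor$ of the values $a=0,\dots,j-1$. So all $j$ factors contribute $u$, at least $\lfloor j/p\rfloor$ of them contribute a further $u^{p-1}$, at least $\lfloor j/p^2\rfloor$ of those contribute a further $u^{p^2-p}$, and so on. The total exponent is \eqref{eq:w}.

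As $u^q=0$, the product \eqref{eq:basis} gives the zero function unless \eqref{eq:D} holds. Therefore $\dim V(C)\le D$, and $\rho\le nD$.

\subsection*{Step 3: count}
Let $e=\lfloor j/p\rfloor$ and $e'=\lfloor e/p\rfloor=\lfloor j/p^2\rfloor$. The remainders $j-pe$ and $e-pe'$ are at most $p-1$. Keeping three terms of \eqref{eq:w} and using $p^2-p\ge p$, we get
\[
w(j)\ \ge\ j+(p-1)e+pe'\ =\ 2j-(j-pe)-(e-pe')\ \ge\ 2j-2(p-1).
\]
Substituting this in \eqref{eq:D}, halving and taking integer parts gives
\[
\lfloor r/2\rfloor+j_1+\dots+j_{n-1}\ \le\ L:=\lfloor q/2\rfloor+(n-1)(p-1).
\]
There are $\binom{L+n}{n}$ tuples of $n$ nonnegative integers with sum at most $L$, and each value of $\lfloor r/2\rfloor$ comes from two values of $r$. Hence $\rho\le nD\le2n\binom{L+n}{n}$, which is \eqref{eq:main}. \qed

\section{Sharpness: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first show that Step~2 loses nothing, in a slightly more general form. For $1\le m\le q$, let $V_m(B)$ be the space obtained from $V(B)$ by reducing all values modulo $u^m$. For $h\in\{1,p\}$, let $C_h=(hR)^{n-1}\times\{1\}$, and let $D_h(m)$ be the number of solutions in nonnegative integers of
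\begin{equation}\label{eq:Dh}
r+h\bigl(w(j_1)+\dots+w(j_{n-1})\bigr)<m.
\end{equation}

We will use the following fact. If $a\ge1$ is prime to $p$, then
\begin{equation}\label{eq:unit}
t^{ap^s}-1=u^{p^s}(1+t+\dots+t^{a-1})^{p^s}=u^{p^s}\cdot(\text{a unit of }A),
\end{equation}
because $1+t+\dots+t^{a-1}\equiv a\pmod u$ and $u$ is nilpotent.

\begin{lemma}\label{lem:exact}
We have $\dim V_m(C_h)=D_h(m)$.
\end{lemma}

\begin{proof}
Up to a power of $t$, the value $N_j(t^j)$ equals $\prod_{a=1}^j(t^a-1)$. Exactly $\lfloor j/p^s\rfloor$ of the integers $1,\dots,j$ are divisible by $p^s$. So by \eqref{eq:unit}, $N_j(t^j)$ is $u^{w(j)}$ times a unit.

Put $\widetilde N_j(z)=\prod_{a=0}^{j-1}(z-t^{ha})$. The ring endomorphism $t\mapsto t^h$ of $A$ sends $u$ to $u^h$ and $N_j(t^y)$ to $\widetilde N_j(t^{hy})$. Therefore $\widetilde N_j(t^{hy})$ is divisible by $u^{hw(j)}$ for all $y$, and is $u^{hw(j)}$ times a unit for $y=j$. It is zero for $0\le y<j$.

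As in Step~2, the products $u^r\prod_i\widetilde N_{j_i}(z_i)$ satisfying \eqref{eq:Dh} span $V_m(C_h)$. A nontrivial linear combination of them has the form
\[
\sum_{\mathbf j}\alpha_{\mathbf j}(u)\prod_i\widetilde N_{j_i}(z_i),
\qquad \deg\alpha_{\mathbf j}<m-h\sum_iw(j_i),
\]
where the $\alpha_{\mathbf j}$ are polynomials over $\F_p$, not all zero. Choose $\mathbf j$ with $\alpha_{\mathbf j}\ne0$ and $\sum_ij_i$ minimal, and evaluate at $b=(h\mathbf j,1)$. Any other $\mathbf j'$ with $\alpha_{\mathbf j'}\neq0$ has $j'_i>j_i$ for some $i$, so its term vanishes. What remains is a unit times $\alpha_{\mathbf j}(u)u^{h\sum_iw(j_i)}$, which is nonzero modulo $u^m$. So the products are linearly independent.
\end{proof}

Taking $h=1$ and $m=q$ gives $\rho\ge\dim V(C)=D$. Together with Step~2, this proves $D\le\rho\le nD$. From now on $p$ and $n$ are fixed and $k\to\infty$.

\subsection*{The size of $D_p(m)$}
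Let $j\ge1$. In \eqref{eq:w}, the term with index $s$ is $(1-1/p)j+O(p^s)$ if $p^s\le j$, and is zero otherwise. Hence $pw(j)=(p-1)j\log_pj+O(j)$. Treating $j\ge q/k^2$ and $j<q/k^2$ separately, we find that
\begin{equation}\label{eq:wasym}
pw(j)=(1+o(1))(p-1)kj+O(q/k)\qquad\text{uniformly for }0\le j\le q.
\end{equation}
If $m=(1-o(1))q$, it follows that $D_p(m)$ is bounded above and below by the numbers of nonnegative integer solutions of two inequalities of the form
\[
r+(p-1)k\,(j_1+\dots+j_{n-1})<(1+o(1))q.
\]
Since $q/k\to\infty$, each of these numbers is asymptotic to the volume of the corresponding simplex. Thus
\begin{equation}\label{eq:Dasym}
D_p(m)=(1+o(1))\frac{q^n}{n!\,((p-1)k)^{n-1}}\qquad\text{when }m=(1-o(1))q.
\end{equation}

\subsection*{Separating directions modulo $p$}
Let $P=(p^n-1)/(p-1)$, and let $J$ be the least nonnegative integer with $pw(J)\ge q$. By \eqref{eq:wasym}, $J=O(q/k)$, so $E:=(P-1)J=o(q)$. In view of \eqref{eq:Dasym}, it remains to prove that for large $k$,
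\begin{equation}\label{eq:sandwich}
P\,D_p(q-E)\le\rho\le P\,D_p(q).
\end{equation}

For each of the $P$ one-dimensional subspaces $\ell$ of $\F_p^n$, choose $g_\ell\in\mathrm{GL}_n(R)$ whose last column spans $\ell$ modulo $p$, and put $B_\ell=g_\ell C_p$. These sets are disjoint. Every vector with a unit coordinate is a unit multiple of an element of their union $B$, so $\rho=\dim V(B)$. Since $\langle g_\ell b,x\rangle=\langle b,g_\ell^{\mathsf T}x\rangle$, Lemma~\ref{lem:exact} gives $\dim V_m(B_\ell)=D_p(m)$. The upper bound in \eqref{eq:sandwich} follows.

For the lower bound, note that $V(B)$ is a ring under pointwise multiplication, and that it contains $b\mapsto t^{\lambda(b)}$ for every linear form $\lambda$ on $R^n$. Fix $\ell\ne\ell'$ and write $\beta=g_{\ell'}^{-1}b$. Since $\ell\neq\ell'$, there is an $i<n$ such that $\beta_i$ is a unit for all $b\in B_\ell$. Consider the element
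\[
b\longmapsto\prod_{a=0}^{J-1}\bigl(t^{\beta_i}-t^{pa\beta_n}\bigr)
\]
of $V(B)$. On $B_{\ell'}$ we have $\beta\in C_p$, so the values are divisible by $u^{pw(J)}=0$, as in the proof of Lemma~\ref{lem:exact}. On $B_\ell$ each $\beta_i-pa\beta_n$ is a unit, so by \eqref{eq:unit} each value is $u^J$ times a unit.

Multiplying these functions over all $\ell'\ne\ell$ gives $G_\ell\in V(B)$ that vanishes outside $B_\ell$ and equals $u^E$ times a unit at each point of $B_\ell$. For $f\in V(B)$, we have $G_\ell f=0$ exactly when $f\equiv0\pmod{u^{q-E}}$ on $B_\ell$. Hence $G_\ell V(B)$ has dimension $D_p(q-E)$. These $P$ subspaces of $V(B)$ have disjoint supports, so their sum is direct. This proves \eqref{eq:sandwich} and Theorem~\ref{thm:sharp}. \qed

\end{document}
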